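\documentclass[12pt,a4paper]{article}
\usepackage{amsmath,amssymb,amsthm}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}

\DeclareMathOperator{\Mod}{Mod}
\DeclareMathOperator{\Fix}{Fix}
\DeclareMathOperator{\St}{St}
\DeclareMathOperator{\Lk}{Lk}
\newcommand{\T}{\mathcal{T}}
\newcommand{\K}{\mathcal{K}}
\newcommand{\NS}{\mathcal{N}}
\newcommand{\G}{\mathcal{G}}
\newcommand{\A}{\mathcal{A}}
\newcommand{\B}{\mathcal{B}}
\newcommand{\term}[1]{\textit{\textbf{#1}}}

\title{Measure equivalence rigidity of mapping class groups of non-orientable surfaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Kida \cite{KidaME} proved that the mapping class group of an orientable surface is, outside a few small cases, determined up to finite groups by its measure equivalence class. We prove the same for every non-orientable surface of Euler characteristic at most $-3$. The free ergodic actions of these groups are superrigid for orbit equivalence, and their lattice embeddings are trivial up to compact groups.
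\end{abstract}

\tableofcontents

\section{Introduction}

Measure equivalence was proposed by Gromov \cite{Gromov} as a measurable counterpart of quasi-isometry. The basic example is a pair of lattices in one locally compact group, and the basic problem is to find all groups equivalent to a given one. The answer can be very large: by Ornstein and Weiss \cite{OW}, all infinite amenable groups are equivalent. In the other direction, Furman \cite{FurmanME} showed that a group equivalent to a higher rank lattice is, up to a finite kernel, such a lattice.

Kida \cite{KidaMem,KidaME} discovered that mapping class groups of orientable surfaces are more rigid still. Apart from small cases, any group measure equivalent to one of them differs from it only by finite groups. This superrigidity has since been established for certain subgroups by Chifan and Kida \cite{CK}, for $\mathrm{Out}(F_n)$ by Guirardel and Horbez \cite{GH}, and for handlebody groups by Hensel and Horbez \cite{HH}. Recently Gurieva \cite{Gurieva} extended Kida's methods to measurable self-embeddings.

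For non-orientable surfaces the rigidity results we know of are algebraic and combinatorial. Atalan and Korkmaz \cite{AK} found the automorphisms of the curve complex. In genus at least five, Atalan and Szepietowski \cite{AS} found the automorphisms of the mapping class group, and Irmak and Paris \cite{IP1,IP2} the injections of its finite index subgroups. In this paper we settle the measure equivalence problem for these groups. Only three surfaces are left undecided, see Subsection \ref{small}.

\medskip
\noindent\textbf{Theorem \ref{main}.} \textit{Let $N$ be the non-orientable surface of genus $g$ with $n$ punctures, where $g+n\geq5$, and let $\Gamma=\Mod(N)$.}
\begin{enumerate}
\item \textit{Every countable group measure equivalent to $\Gamma$ has a homomorphism to $\Gamma$ with finite kernel and finite index image.}
\item \textit{If a free ergodic probability measure preserving action of a countable group is stably orbit equivalent to such an action of $\Gamma$, then the two actions are virtually conjugate.}
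\item \textit{Every locally compact second countable group containing $\Gamma$ as a lattice has a continuous homomorphism to $\Gamma$ with compact kernel.}
\end{enumerate}

The group $\Gamma$ embeds in the mapping class group of the orientable double cover, but with infinite index, so Kida's theorem does not apply to it. We follow his strategy, which recognises the stabiliser of a curve by its normal subgroup of Dehn twists. Three difficulties arise. A one-sided curve has no twist, so only two-sided curves can be recognised. Among those, the boundary of a one-holed Klein bottle has a stabiliser which is not maximal, and has to be recovered separately. Finally, the rigidity theorem of \cite{IP1} for the graph of two-sided curves requires $g\geq5$, so we must prove it for $g\leq4$.

Sections 2 and 3 collect what we need about measure equivalence and about surfaces. The proof occupies Section 4. There we first establish the rigidity of the graph of two-sided curves, beginning with genus one and moving up by cutting along non-separating curves. We then show that a coupling of $\Gamma$ with itself produces automorphisms of this graph, and the theorem follows.

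\section{Measure equivalence}

The material here is taken from \cite{FurmanOE,KidaME,BFS,GH}. Null sets are discarded without comment.

\begin{defn}
A \term{coupling} of countable groups $\Gamma$ and $\Lambda$ is a non-zero standard $\sigma$-finite measure space $\Omega$ with a measure preserving action of $\Gamma\times\Lambda$, such that each factor acts freely with a fundamental domain of finite measure. If a coupling exists then the groups are \term{measure equivalent}.
\end{defn}

A group is \term{ICC} if all its non-trivial conjugacy classes are infinite. An ICC group $\Gamma$ is \term{taut} if for every coupling $\Omega$ of $\Gamma$ with itself there is a measurable map $\Phi\colon\Omega\to\Gamma$ satisfying
\begin{equation}\label{taut}
\Phi((g_1,g_2)\omega)=g_1\Phi(\omega)g_2^{-1}\qquad(g_1,g_2\in\Gamma).
\end{equation}
Two actions are \term{virtually conjugate} if, after dividing by finite normal subgroups, they are induced from conjugate actions of finite index subgroups. The next theorem goes back to Furman \cite{FurmanME,FurmanOE}.

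\begin{thm}[Section 2, \cite{BFS}; Section 4, \cite{GH}]\label{reconstruction}
Let $\Gamma$ be a taut countable ICC group. Every unimodular locally compact second countable group measure equivalent to $\Gamma$ has a continuous homomorphism to $\Gamma$ with compact kernel and finite index image. Moreover, a free ergodic probability measure preserving action which is stably orbit equivalent to such an action of $\Gamma$ is virtually conjugate to it.
\end{thm}

\begin{lem}[Lemma 5.8, \cite{KidaME}]\label{finiteindex}
Let $\Gamma$ be ICC and $\Gamma^0$ a normal subgroup of finite index. If a measurable map from a self-coupling of $\Gamma$ to $\Gamma$ satisfies \eqref{taut} for $g_1,g_2\in\Gamma^0$, then it does so for $g_1,g_2\in\Gamma$.
\end{lem}

\subsection*{The groupoid of a coupling.}

Let $\Omega$ be a coupling of a group $\Gamma^0$ with itself. Fundamental domains for the two actions can be chosen so that their intersection $Y$ meets almost every $\Gamma^0\times\Gamma^0$-orbit \cite[Section 2.3]{KidaME}. Let $\G$ be the restriction to $Y$ of the action groupoid of $\Gamma^0\times\Gamma^0$, with source and range maps $s,r$. The two projections give cocycles $\rho_1,\rho_2\colon\G\to\Gamma^0$. For $L\leq\Gamma^0$ we put $\G_i(L):=\rho_i^{-1}(L)$.

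Each $\rho_i$ identifies $\G$ with a restriction of the groupoid of an action of $\Gamma^0$ preserving a finite measure. Hence, for every $U\subseteq Y$ of positive measure:
\begin{description}
\item[(G1)] $\rho_i$ has trivial kernel, that is, it sends only units to the identity.
\item[(G2)] If $L$ is infinite then $\G_i(L)|_U$ is non-trivial, by Poincar\'e recurrence.
\item[(G3)] $\G_i(L)|_U$ is amenable if and only if $L$ is amenable.
\end{description}
Also, if $M$ normalises $L$ then $\G_i(M)|_U$ normalises $\G_i(L)|_U$ in the sense of \cite{KidaME,GH}.

\begin{defn}
For subgroupoids $\A,\B$ of $\G$ there is a largest measurable subset of $Y$ which is a countable union of sets $U$ with $\A|_U\subseteq\B|_U$. We write $\A\prec_y\B$ if $y$ belongs to it. We write $\A\approx_y\B$ if both $\A\prec_y\B$ and $\B\prec_y\A$.
\end{defn}

We only ever compare countably many subgroupoids. So, for almost every $y$, the relation $\prec_y$ is transitive and compatible with finite intersections.

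The groupoid $\G$ is covered by countably many bisections on which both cocycles are constant. Conjugating by these shows that, for almost every $h\in\G$ and with $g_i=\rho_i(h)$,
\begin{equation}\label{conj}
\G_1(L)\prec_{s(h)}\G_2(M)\iff\G_1(g_1Lg_1^{-1})\prec_{r(h)}\G_2(g_2Mg_2^{-1}).
\end{equation}

For an orientable surface $Q$ of finite type, let $\Mod^0(Q)$ be the group of orientation preserving mapping classes acting trivially on $H_1(Q;\mathbb{Z}/3)$. The following theorem of Kida is our main analytic tool.

\begin{thm}[\cite{KidaMem}; Lemma 3.12, \cite{HH}]\label{IA}
Let $\chi(Q)<0$, and let $\mathcal{H}$ be a measured groupoid with a cocycle $\rho\colon\mathcal{H}\to\Mod^0(Q)$ of trivial kernel. Let $\A$ be an amenable subgroupoid normalised by $\mathcal{H}$. Suppose there is no set $V$ of positive measure such that $\rho(\A|_V)$ fixes a curve of $Q$. Then $\mathcal{H}$ is amenable.
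\end{thm}

\section{Mapping class groups of non-orientable surfaces}

Our general references are \cite{Ivanov,Korkmaz02,Stukow06,Stukow09}. We denote by $S_{g,n}$ and $N_{g,n}$ the orientable and non-orientable surfaces of genus $g$ with $n$ punctures. The group $\Mod(W)$ consists of the isotopy classes of all homeomorphisms of $W$. Until Subsection \ref{small} we fix
\[
N=N_{g,n}\ \text{ with }\ \chi(N)=2-g-n\leq-3,\qquad\Gamma=\Mod(N).
\]

\begin{defn}
A \term{curve} is the isotopy class of a simple closed curve which does not bound a disc, a once-punctured disc or a M\"obius strip. Two curves are \term{disjoint} if their geodesic representatives are disjoint or equal; otherwise they \term{cross}. A \term{multicurve} is a set of pairwise disjoint curves. The graph $\T(W)$ has the two-sided curves of $W$ as vertices, with distinct disjoint curves joined by an edge.
\end{defn}

We write $\T=\T(N)$. For $c\in\T$ the \term{star} $\St(c)$ is the set of vertices disjoint from $c$, and the \term{link} is $\Lk(c)=\St(c)\setminus\{c\}$. The components of the complement of a multicurve are its \term{pieces}, and we regard their new ends as punctures. The link of a clique in $\T$ is the join of the graphs $\T(W)$ over its pieces $W$.

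We use the following standard facts.

\begin{description}
\item[(S1)] A two-sided curve $c$ has a Dehn twist $T_c$, defined up to inversion. A non-zero power of $T_c$ determines $c$, and fixes exactly the curves disjoint from $c$. A mapping class which fixes each curve of a multicurve $\sigma$ and is trivial on each piece lies in the free abelian group on the twists about the two-sided curves of $\sigma$.
\item[(S2)] The surfaces $S_{0,3}$ and $N_{1,2}$ have no two-sided curve and have finite mapping class groups. The group $\Mod(N_{1,2})$ has order $8$ and acts faithfully on the locally oriented punctures. The surface $N_{2,1}$ has exactly one two-sided curve, which is non-separating.
\item[(S3)] If $\chi(W)\leq-2$ or $W=S_{1,1}$, then $W$ contains a two-sided curve and carries a pseudo-Anosov map, see \cite{Penner}. The iterates of any curve under a power of this map \term{fill} $W$, meaning that every curve and every essential arc of $W$ crosses one of them. In particular $\T(W)$ is not a join. If $W$ is a piece in $N$, a power of the map extends to $N$.
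\end{description}

\begin{thm}\label{known}
\begin{enumerate}
\item \textup{(Korkmaz \cite{Korkmaz99}; see also \cite{Luo})} If $W=S_{0,m}$ with $m\geq5$, or $W=S_{1,m}$ with $m\geq3$, then every automorphism of $\T(W)$ is induced by a homeomorphism.
\item \textup{(Atalan, Korkmaz \cite{AK})} If $g+n\geq5$ then every automorphism of the disjointness graph of all curves of $N_{g,n}$ is induced by a homeomorphism.
\item \textup{(Irmak, Paris \cite{IP1})} If $g\geq5$ then every automorphism of $\T(N_{g,n})$ is induced by a homeomorphism.
\end{enumerate}
\end{thm}

\begin{lem}\label{faithful}
Let $\chi(W)\leq-2$ and let $h\in\Mod(W)$ fix every two-sided curve. If $W$ is non-orientable, or $\chi(W)\leq-3$, or $h$ fixes a puncture, then $h=1$. In particular $\Gamma$ is ICC.
\end{lem}

\begin{proof}
For orientable $W$ this is classical. Non-trivial classes fixing all curves exist only on $S_{0,4}$, $S_{1,2}$ and $S_{2,0}$, and they fix no puncture \cite{Luo}.

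Let $W$ be non-orientable. By (S3), a one-sided curve $a$ is the only one-sided curve disjoint from all of $\T(W\setminus a)$, so $h$ fixes it. Now cut along a maximal family of disjoint one-sided curves. The result is a punctured sphere on which $h$ fixes every curve and a puncture. So $h$ is trivial there, and $h=1$ by (S1).

An element of $\Gamma$ with finite conjugacy class commutes with a non-zero power of each twist. It therefore fixes every two-sided curve and is trivial.
\end{proof}

\subsection*{The double cover.}

Let $S$ be the orientable double cover of $N$ and $\tau$ its deck involution. Taking orientation preserving lifts gives a homomorphism $\Gamma\to\Mod(S)$ whose image commutes with $\tau$. It is injective by Lemma \ref{faithful}, and we identify $\Gamma$ with its image. A two-sided curve lifts to two curves exchanged by $\tau$, and a one-sided curve to a single curve fixed by $\tau$. Taking geodesics for a metric lifted from $N$, we see that every $\tau$-invariant multicurve of $S$ is the preimage of a multicurve of $N$.

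For $L\leq\Mod^0(S)$, let $\Fix(L)$ be the set of curves of $S$ fixed by $L$. The \term{canonical reduction system} of $L$ consists of the members of $\Fix(L)$ which are disjoint from all of $\Fix(L)$. Facts (I1)--(I3) below come from Ivanov \cite{Ivanov}, and are summarised in \cite[Section 1.1]{HH}. Fact (I4) is proved in \cite[Section 1.3]{HH}.

\begin{description}
\item[(I1)] The group $\Mod^0(S)$ is torsion-free, and each subgroup is abelian or contains a free group of rank two. An element fixes a curve if some non-zero power does. If it preserves a multicurve then it preserves each piece.
\item[(I2)] On each piece of its canonical reduction system, $L$ is either trivial or contains a pseudo-Anosov map.
\item[(I3)] An element of $\Mod^0(S)$ which fixes each curve in a set $X$ is trivial on the subsurface filled by $X$. The pointwise stabiliser of $X$ equals that of a finite subset.
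\item[(I4)] There is a finite index subgroup $\Mod^1(S)\leq\Mod^0(S)$ such that, if an element of it preserves a connected subsurface $Q$, the restriction lies in $\Mod^0(Q)$.
\end{description}

Fix a normal subgroup $\Gamma^0$ of finite index in $\Gamma$ which lies in $\Mod^1(S)$. For a curve $c$ of $N$ or of $S$, let $\Gamma_c$ be its stabiliser \emph{in $\Gamma^0$}. A curve of $N$ has the same stabiliser as each of its lifts. For $c\in\T$ put $D_c:=\langle T_c\rangle\cap\Gamma^0$, an infinite cyclic normal subgroup of $\Gamma_c$.

If $L\leq\Gamma^0$ then $\Fix(L)$ is $\tau$-invariant. So the canonical reduction system of $L$ is the preimage of a multicurve of $N$, which we call $\sigma(L)$.

\section{Connecting couplings and two-sided curves}

\subsection{Twists and Klein bottles.}

\begin{lem}\label{multitwist}
Let $f\in\Gamma^0$ preserve a multicurve $\sigma$ of $N$, and suppose $f$ is trivial on every piece of the preimage of $\sigma$ in $S$. Then $f$ is a product of powers of twists about two-sided curves of $\sigma$.
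\end{lem}

\begin{proof}
In $S$ we have $f=\prod T_\gamma^{m(\gamma)}$, a product of powers of left twists over the preimage of $\sigma$. Since $\tau$ reverses orientation and commutes with $f$, we get $m(\tau\gamma)=-m(\gamma)$. So the lifts of one-sided curves have exponent zero. The remaining factors pair up as lifts of powers of twists of $N$.
\end{proof}

\begin{lem}\label{another}
Suppose $f\in\Gamma^0$ fixes $a\in\T$ and is not a power of $T_a$. Then some $e\in\T\setminus\{a\}$ is disjoint from every curve fixed by $f$.
\end{lem}

\begin{proof}
Let $\sigma=\sigma(\langle f\rangle)$. If $\sigma$ contains a two-sided curve other than $a$, take that curve. Otherwise, by Lemma \ref{multitwist} and (I2), $f$ is pseudo-Anosov on a piece lying over some piece $W$ of $\sigma$. Then $\Mod(W)$ is infinite, so $W$ contains a two-sided curve $e$. A curve fixed by $f$ is disjoint from $\sigma$ and does not lie in $W$. Hence it is disjoint from $e$ and different from $e$.
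\end{proof}

\begin{defn}
A \term{Klein curve} is a curve $k$ bounding a one-holed Klein bottle $K\subset N$. Its \term{core} is the unique two-sided curve inside $K$. Let $\K$ be the set of Klein curves, and put $\T':=\T\setminus\K$ and $\St'(c):=\St(c)\cap\T'$. Let $\NS\subseteq\T'$ be the subgraph spanned by the non-separating two-sided curves.
\end{defn}

\begin{lem}\label{klein}
\begin{enumerate}
\item For distinct $c,d\in\T$ the following are equivalent: $\Gamma_c\subseteq\Gamma_d$; $\St(c)\subseteq\St(d)$; $c$ is a Klein curve with core $d$.
\item The cores of Klein curves are exactly the vertices of $\NS$.
\item Let $k\in\K$ have core $a$. Then $\St'(k)$ contains a set of curves filling $N\setminus K$, and the only two-sided curves disjoint from all of $\St'(k)$ are $k$ and $a$. Moreover, $\St'(k)\subsetneq\St'(a)$.
\end{enumerate}
\end{lem}

\begin{proof}
(1). We have $D_x\subseteq\Gamma_c$ for all $x\in\St(c)$, so the first condition implies the second. If the second holds, then $d$ lies in a piece of $N\setminus c$ and is disjoint from all two-sided curves of that piece. By (S2) and (S3) the piece is $N_{2,1}$, which gives the third condition. The third implies the first because $c$ determines its core.

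(2). Let $a\in\NS$. Join the two sides of $a$ by an arc in $N\setminus a$ which closes up to a one-sided curve. If $N\setminus a$ is orientable then any arc does this; otherwise we can reroute the arc through a cross-cap if necessary. A neighbourhood of $a$ and the arc is a one-holed Klein bottle with core $a$.

(3). The piece $N\setminus K$ has Euler characteristic at most $-2$, so it contains a two-sided curve. Replacing this curve by its core if necessary, we may take it in $\T'$. Now apply (S3) to this curve, first in $N\setminus K$ and then in $N\setminus a$. The first application gives the filling set, and hence the second claim. The second gives a curve of $\St'(a)$ crossing $k$.
\end{proof}

\noindent\textbf{Remark}: A containment like the one in (1) occurs in handlebody groups, for a meridian cutting off a one-holed torus \cite[Section 1.2]{HH}.

\subsection{The graph of two-sided curves in genus one.}

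In this subsection $N=N_{1,n}$ with $n\geq4$. A two-sided curve bounds a unique disc. Its \term{type} is the number of punctures in that disc, which lies between $2$ and $n-1$. We identify a curve of type $2$ with the \term{arc} joining the two punctures inside its disc.

Two arcs form a \term{simple pair} if they have disjoint interiors and exactly one common endpoint. A simple pair \term{spans} a disc with three punctures. The arcs in such a disc, joined when they form a simple pair, make up the Farey graph.

A \term{pentagon} is a cycle of length five. In $\T(S_{0,5})$, if two neighbours of a vertex $v$ are Farey adjacent, then they lie on a pentagon through $v$. Pentagons were used to detect simple pairs by Korkmaz \cite{Korkmaz99} and Luo \cite{Luo}, and we need a version of their argument for the projective plane.

\begin{lem}\label{pentagon}
If a pentagon in $\T(N_{1,4})$ passes through a curve $D$ of type $3$, then the two neighbours of $D$ on it form a simple pair.
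\end{lem}

\begin{proof}
Number the punctures $1,2,3,4$. Label an arc by its endpoints, and a curve of type $3$ by $\{i,*\}$, where $i$ is the puncture outside its disc. Adjacent vertices have disjoint labels, so we obtain a graph homomorphism to the Petersen graph. That graph has girth five, so our pentagon maps to a pentagon. After renumbering, its labels in cyclic order are
\[
12,\quad 34,\quad 1*,\quad 23,\quad 4*,
\]
where $D$ has label $1*$. Take geodesic representatives. Let $\alpha$ and $\beta$ be the disjoint arcs labelled $34$ and $12$, and let $B$ be the disc bounded by the curve labelled $23$.

The part of $\alpha$ outside $B$ lies in the pair of pants between $\partial B$ and $D$. So it consists of one segment ending at the puncture $4$, and $m\geq0$ arcs nested around this segment. The same holds for $\beta$, with the puncture $1$. The outermost of the $m$ arcs cuts off a disc containing only the puncture $4$, and no part of $\beta$ outside $B$ can lie in this disc. Therefore the $2m+1$ points of $\alpha\cap\partial B$ are consecutive among the points of $(\alpha\cup\beta)\cap\partial B$.

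Inside $B$, the set $\alpha\cup\beta$ consists of a segment from a point $t\in\alpha$ to the puncture $3$, a segment from a point $t'\in\beta$ to the puncture $2$, and parallel arcs separating $2$ from $3$. So the points on $\partial B$ occur in a cyclic order
\[
t,\ u_1,\dots,u_l,\ t',\ v_l,\dots,v_1,
\]
with $u_j$ joined to $v_j$ inside $B$. It follows that the points of $\alpha$ are $v_m,\dots,v_1,t,u_1,\dots,u_m$. If $m\geq1$ then the innermost arc outside $B$ also joins $u_1$ to $v_1$, and $\alpha$ contains a closed loop. This is absurd, so $m=0$. Thus $\alpha$ meets $B$ in one segment, and forms a simple pair with the arc $23$.
\end{proof}

\begin{lem}\label{types}
Automorphisms of $\T(N_{1,4})$ preserve type, and $\T(N_{1,4})$ is not isomorphic to $\T(S_{0,5})$.
\end{lem}

\begin{proof}
For a vertex $v$ of either graph, define a graph $E_v$ on $\Lk(v)$ by joining $x$ and $x'$ if the path $x,v,x'$ lies on a pentagon.

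If $v$ has type $3$ then, by Lemma \ref{pentagon}, $E_v$ is contained in the Farey graph. So each of its edges lies in at most two triangles. The same is true at every vertex $v$ of $\T(S_{0,5})$. Indeed, replacing a suitable puncture by a cross-cap embeds $\T(S_{0,5})$ in $\T(N_{1,4})$ so that $v$ has type $3$.

If $v$ has type $2$ then $\Lk(v)$ is the set of arcs of $N_{1,3}$. A simple pair in $N_{1,3}$ is disjoint from a one-sided curve $a$. It lies on a pentagon through $v$ in $N_{1,4}\setminus a=S_{0,5}$, so it is an edge of $E_v$. Take a simple pair with endpoints $p,q$ and $p,r$. Cutting along it gives a M\"obius strip with the points $q,p,r,p$ on its boundary. This strip contains three arcs from $q$ to $r$: two parallel to the boundary, and one passing through the cross-cap. The first two are the common neighbours of the pair in the Farey graph of the disc it spans. The third is different, since it completes the pair to a one-sided loop. So an edge of $E_v$ lies in three triangles, and both claims follow.
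\end{proof}

\begin{prop}\label{genusone}
For $n\geq4$, every automorphism $\varphi$ of $\T(N_{1,n})$ is induced by a homeomorphism.
\end{prop}

\begin{proof}
Suppose the link of a clique is not a join and has clique number two. Then it is $\T(W)$ for one piece $W$, which is $S_{0,5}$ or $N_{1,4}$. By Lemma \ref{types}, $\varphi$ respects the distinction between these.

\medskip
\noindent\underline{\textbf{Step 1}}: $\varphi$ preserves arcs. For $n=4$ this is Lemma \ref{types}. For $n\geq5$, the vertices whose link is not a join are those of types $2$ and $n-1$. A curve of type $2$ lies in a clique with link $\T(N_{1,4})$. A curve of type $n-1$ does not, because its link is $\T(S_{0,n})$.

\medskip
\noindent\underline{\textbf{Step 2}}: $\varphi$ preserves simple pairs, and the sets of arcs in the discs they span. Let $\alpha,\beta$ span a disc with boundary $D$. If $n=4$ let $\sigma=\varnothing$. Otherwise let $\sigma$ consist of the boundary of a disjoint disc around the other $n-3$ punctures, together with a maximal multicurve inside it.

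The links of $\sigma$ and $\varphi(\sigma)$ are $\T(W)$ and $\T(W')$, where $W\cong W'\cong N_{1,4}$. The path $\alpha,D,\beta$ lies on a pentagon in $\T(W)$. By Lemmas \ref{pentagon} and \ref{types}, $\varphi(\alpha),\varphi(\beta)$ is a simple pair in $W'$ spanning the disc of $\varphi(D)$. By Step 1 their endpoints are punctures of $N$. Finally, $\varphi$ takes the neighbours of $D$ in $\T(W)$, which are the arcs in its disc, to the neighbours of $\varphi(D)$ in $\T(W')$.

\medskip
\noindent\underline{\textbf{Step 3}}: one-sided curves. Call a sequence of arcs a \emph{chain} if consecutive arcs form simple pairs and all other pairs are disjoint. Chains are embedded paths, and $\varphi$ preserves them.

Let $a$ be one-sided, so that $N\setminus a$ is a disc with $n$ punctures. Choose a chain of $n-1$ arcs in it. The complement of the image chain is an open M\"obius strip; let $a'$ be its one-sided curve. A half twist about an arc of a chain changes only the neighbouring arcs, and replaces each by an arc in the disc spanned by a consecutive pair. By Step 2, the image of the new chain is again disjoint from $a'$. These half twists generate the braid group, which is transitive on the arcs of $N\setminus a$. Hence $\varphi$ takes every arc disjoint from $a$ to an arc disjoint from $a'$.

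The arcs disjoint from $a$ fill $N\setminus a$. So, applying the same argument to $\varphi^{-1}$, we see that $a\mapsto a'$ is a well defined permutation of the one-sided curves.

Now let $c$ have type at least $3$ and be disjoint from $a$. It bounds a neighbourhood of a chain $X$ disjoint from $a$. Among the vertices disjoint from all of $X$, it is the only one disjoint from all the others. Therefore $\varphi(c)$ bounds a neighbourhood of $\varphi(X)$, and is disjoint from $a'$.

Distinct one-sided curves of $N_{1,n}$ always cross. So we have extended $\varphi$ to an automorphism of the graph of all curves, and Theorem \ref{known}(2) applies.
\end{proof}

\subsection{The graph of two-sided curves in higher genus.}

In the next three lemmas $2\leq g\leq4$. As $g+n\geq5$, either $n\geq2$ or $N=N_{4,1}$. For $c\in\NS$ we denote the two new punctures of $N\setminus c$ by $c_+$ and $c_-$.

\begin{lem}\label{twostars}
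The pointwise stabiliser in $\Gamma$ of $\St(c)$, for $c\in\NS$, is $\langle T_c\rangle$. If $c,d$ are adjacent in $\NS$, the pointwise stabiliser of $\St(c)\cap\St(d)$ is $\langle T_c,T_d\rangle$.
\end{lem}

\begin{proof}
The first claim follows from Lemma \ref{faithful} and (S1). So does the second if $N\setminus(c\cup d)$ is connected. Otherwise there are two pieces $W_1,W_2$, each with one puncture from $c$ and one from $d$. We may assume $\chi(W_1)\leq-2$.

Let $h$ be in the stabiliser. It preserves $W_1$ and fixes its puncture $c$, so it is trivial on $W_1$ by Lemma \ref{faithful}. In particular it preserves the orientations of $c$ and $d$. If $\chi(W_2)\leq-2$ then $h$ is trivial on $W_2$ by the same lemma. If not, $W_2$ is $S_{0,3}$ or $N_{1,2}$. On these surfaces a class fixing two locally oriented punctures is trivial. Now use (S1).
\end{proof}

\begin{lem}\label{connectedlink}
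For $c\in\NS$ the graph $\NS_c:=\NS\cap\Lk(c)$ is non-empty and connected.
\end{lem}

\begin{proof}
A two-sided curve of $N\setminus c$ lies in $\NS_c$ if and only if it is non-separating in $N\setminus c$ or separates $c_+$ from $c_-$. Call an arc of $N\setminus c$ \emph{positive} if it joins $c_+$ to a puncture of $N$, and define \emph{negative} arcs likewise using $c_-$. The boundary $\partial\alpha$ of a neighbourhood of such an arc is a vertex of $\NS_c$.

We claim that all $\partial\alpha$ with $\alpha$ positive lie in one component. Any two positive arcs are connected by a sequence of positive arcs in which consecutive terms have disjoint interiors. This is the usual surgery \cite{Hatcher}: follow the first arc from $c_+$ to the intersection point nearest the far end of the second, and then follow the second. So suppose $\alpha,\alpha'$ are non-isotopic with disjoint interiors.

\medskip
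\noindent\underline{\textbf{Case 1}}: they end at different punctures. The boundary of a neighbourhood of $\alpha\cup\alpha'$ is then a common neighbour of $\partial\alpha$ and $\partial\alpha'$ in $\NS_c$.

\medskip
\noindent\underline{\textbf{Case 2}}: they end at the same puncture and $n\geq2$. There is a positive arc to another puncture whose interior misses both, and we use Case 1 twice.

\medskip
\noindent\underline{\textbf{Case 3}}: $N=N_{4,1}$. A neighbourhood of the loop $\alpha\cup\alpha'$ has Euler characteristic $-2$, and no component of its complement is a disc. So one component $W$ has $\chi(W)=-1$. If $W$ contains $c_-$ then a boundary curve of $W$ lies in $\NS_c$. If not, $W$ is a one-holed torus or Klein bottle, and contains a non-separating two-sided curve. Either way we have a vertex of $\NS_c$ disjoint from $\partial\alpha$ and $\partial\alpha'$.

\medskip
This proves the claim, and the same holds for negative arcs. Every $d\in\NS_c$ is disjoint from a positive or a negative arc, since each piece of $c\cup d$ contains $c_+$ or $c_-$. It remains to join the two kinds. If $n\geq2$, there is a positive arc disjoint from a negative one. If $N=N_{4,1}$, a non-separating two-sided curve of $N\setminus c$ is disjoint from arcs of both kinds.
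\end{proof}

\begin{lem}\label{components}
If $n\geq2$, each component of $\NS$ has a vertex disjoint from any given twice-punctured disc. If $N=N_{4,1}$ then $\NS$ is connected.
\end{lem}

\begin{proof}
Suppose two vertices of $\NS$ become isotopic when the punctures are filled in. A generic isotopy passes over the punctures one at a time, and each passage replaces a curve by a disjoint one. So the two vertices lie in the same component. As a curve can be isotoped off a disc, the first claim follows.

For the second it now suffices to show that the corresponding graph of the closed surface $N_{4,0}$ is connected. We use a generating set, as in \cite{Putman}. The group $\Mod(N_{4,0})$ is generated by the twists about a chain of non-separating curves $a_1,a_2,a_3$, the twist about a curve $b$ which is disjoint from them and has orientable complement, and a cross-cap slide preserving $a_1$ \cite{Chillingworth,PS}. Each generator fixes $a_1$ or $b$, so the component containing the edge $\{a_1,b\}$ is invariant. Every non-separating two-sided curve is in the orbit of $a_1$ or $b$, so this component is the whole graph.
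\end{proof}

\begin{thm}\label{graphrigid}
If $g+n\geq5$, the natural map $\Gamma\to\mathrm{Aut}(\T)$ is an isomorphism.
\end{thm}

\begin{proof}
It is injective by Lemma \ref{faithful}. It is surjective for $g=1$ by Proposition \ref{genusone}, and for $g\geq5$ by Theorem \ref{known}(3). We treat $g=2,3,4$ in this order. Let $\varphi$ be an automorphism of $\T$. By Lemma \ref{klein} it preserves $\K$, the core map and $\NS$.

\medskip
\noindent\underline{\textbf{Step 1}}: for $c\in\NS$, some element of $\Gamma$ agrees with $\varphi$ on $\St(c)$. The surface $N\setminus c$ is $S_{0,n+2}$ if $g=2$, and $N_{1,n+2}$ if $g=3$. If $g=4$ it is $N_{2,n+2}$ or $S_{1,n+2}$, and the first occurs exactly when $\Lk(c)$ contains a Klein curve whose core is not $c$. So in all cases $N\setminus c\cong N\setminus\varphi(c)$. By Theorem \ref{known}(1) and the cases already proved, $\varphi$ is induced on $\Lk(c)$ by a homeomorphism $h\colon N\setminus c\to N\setminus\varphi(c)$.

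Choose a Klein curve $k$ with core $c$. It cuts off from $N\setminus c$ a pair of pants containing $c_+$ and $c_-$, and the other side has Euler characteristic at most $-2$. So $h$ maps this pair of pants to the corresponding one for $\varphi(k)$. In both, the two cuffs are glued so as to give a Klein bottle rather than a torus. Hence $h$ can be isotoped to respect the gluings, and it then defines the required element.

\medskip
\noindent\underline{\textbf{Step 2}}: one element works for a whole component of $\NS$. Let $M_c$ be the set of elements provided by Step 1. By Lemma \ref{twostars}, $M_c$ is a left coset of $\langle T_c\rangle$. If $c,d$ are adjacent, then $M_c$ and $M_d$ lie in one left coset of $\langle T_c,T_d\rangle\cong\mathbb{Z}^2$. So they meet in exactly one element $f_{cd}$. For a triangle $c,d,e$ we have
\[
f_{ce}=f_{cd}T_c^{\,i},\qquad f_{de}=f_{ce}T_e^{\,j},\qquad f_{cd}=f_{de}T_d^{\,l}
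\]
for some integers $i,j,l$. Thus $T_c^{\,i}T_e^{\,j}T_d^{\,l}=1$, and $i=j=l=0$. By Lemma \ref{connectedlink}, $f_{cd}$ does not depend on $d$. Therefore it is constant on the edges of each component.

\medskip
\noindent\underline{\textbf{Step 3}}: one element works everywhere. Suppose $n\geq2$, and let $\mathcal{D}$ be the set of curves bounding twice-punctured discs. By Lemma \ref{components}, the element attached to any component agrees with $\varphi$ on $\mathcal{D}$. The set $\mathcal{D}$ is invariant and fills $N$, so by (I3) its pointwise stabiliser is a finite normal subgroup of $\Gamma$. This subgroup is trivial because $\Gamma$ is ICC. Hence all components have the same element $f$. If $N=N_{4,1}$ there is only one component, and we let $f$ be its element.

Thus $f^{-1}\varphi$ fixes every curve which is disjoint from a vertex of $\NS$. Any other two-sided curve $x$ separates $N$ into two pieces of non-orientable genus one. In that case $g=2$ and $n\geq3$. Each piece is either $N_{1,2}$ or is filled by curves of $\mathcal{D}$, and at least one is of the second kind. So $x$ is the only vertex disjoint from all of $\mathcal{D}\cap\St(x)$. Hence $x$ is fixed too.
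\end{proof}

\subsection{From a coupling to automorphisms of the graph.}

We return to arbitrary $g$. Let $\Omega$ be a coupling of $\Gamma$ with itself. It is also a coupling of $\Gamma^0$ with itself, and we form $Y$, $\G$, $\rho_1$, $\rho_2$ as in Section 2. Everything we prove remains true with the indices $1$ and $2$ exchanged.

By (G2) and (I1), for $L\leq\Gamma^0$ and a curve $c$ we have
\begin{equation}\label{detect}
\G_i(L)\prec_y\G_i(\Gamma_c)\ \text{ on a set of positive measure}\quad\Longrightarrow\quad L\subseteq\Gamma_c.
\end{equation}
Indeed, each element of $L$ then has a non-zero power fixing $c$.

For $c\in\T$ and $y\in Y$ define
\[
F_c(y):=\{\gamma\text{ a curve of }S\ :\ \G_1(D_c)\prec_y\G_2(\Gamma_\gamma)\}.
\]
The next lemma adapts Kida's canonical reduction systems for subgroupoids \cite{KidaMem} to our setting.

\begin{lem}\label{reduction}
For each $c\in\T$ there is a countable partition of $Y$ into sets $U$, with subgroups $L_U\leq\Gamma^0$, such that for almost every $y\in U$:
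\begin{enumerate}
\item $F_c(y)=\Fix(L_U)$;
\item $\G_1(\Gamma_c)\prec_y\G_2(\Gamma_e)$ for every $e\in\sigma(L_U)$;
\item $\sigma(L_U)$ contains a two-sided curve.
\end{enumerate}
\end{lem}

\begin{proof}
(1). By (I3), $F_c(y)$ has a finite subset $X$ with the same pointwise stabiliser. There are countably many finite sets of curves. So we can partition $Y$ into sets $U$ of positive measure on which $X$ is constant and $\rho_2(\G_1(D_c)|_U)$ fixes each curve of $X$. Let $L_U$ be the group generated by $\rho_2(\G_1(D_c)|_U)$. It fixes $X$ pointwise, so $F_c(y)\subseteq\Fix(L_U)$. The reverse inclusion holds by the definition of $F_c$.

(2). Put $\mathcal{H}=\G_1(\Gamma_c)|_U$ and $\sigma=\sigma(L_U)$. Since $\Gamma_c$ normalises $D_c$, formula \eqref{conj} gives $F_c(r(h))=\rho_2(h)F_c(s(h))$ for $h\in\mathcal{H}$. Therefore $\rho_2(\mathcal{H})$ preserves $\Fix(L_U)$, and so preserves $\sigma$. By (I1) it fixes each curve of $\sigma$.

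(3). Suppose $\sigma$ consists of one-sided curves, allowing $\sigma=\varnothing$. Then $N\setminus\sigma$ is connected. Let $Q$ be a component of its preimage in $S$; the only other possible component is $\tau Q$. An element of $\Gamma^0$ which preserves $\sigma$ and is trivial on $Q$ is also trivial on $\tau Q$. By Lemma \ref{multitwist} it is the identity. So, by (G1) and (I4), restricting $\rho_2$ to $Q$ gives a cocycle $\rho\colon\mathcal{H}\to\Mod^0(Q)$ with trivial kernel.

By (G1) and (G2) the group $L_U$ is non-trivial, so it is non-trivial on $Q$. By (I2) it fixes no curve of $Q$. Let $\A=\G_1(D_c)|_U$. By part (1), there is no $V\subseteq U$ of positive measure such that $\rho(\A|_V)$ fixes a curve of $Q$. As $\A$ is amenable and normalised by $\mathcal{H}$, Theorem \ref{IA} shows that $\mathcal{H}$ is amenable.

However, some piece of $N\setminus c$ has Euler characteristic at most $-2$, and so contains two crossing two-sided curves. Non-zero powers of their twists do not commute. By (I1), $\Gamma_c$ contains a free group of rank two. This contradicts (G3).
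\end{proof}

\begin{prop}\label{nonklein}
For almost every $y$ there is a unique permutation $\varphi_y$ of $\T'$ such that
\[
\G_1(\Gamma_c)\approx_y\G_2(\Gamma_{\varphi_y(c)})\qquad\text{for all }c\in\T'.
\]
It is an automorphism of the graph $\T'$. Moreover, for every $c\in\T$ and $y$ in a set $U$ given by Lemma \ref{reduction} for $c$,
\begin{equation}\label{fixedset}
\{d\in\T':L_U\text{ fixes }d\}=\varphi_y(\St'(c)).
\end{equation}
\end{prop}

\begin{proof}
Let $c\in\T'$. By Lemma \ref{reduction} there is $e\in\T$ with $\G_1(\Gamma_c)\prec_y\G_2(\Gamma_e)$. If $e$ is a Klein curve we replace it by its core, so we may assume $e\in\T'$. Exchanging the cocycles, there is $c'\in\T'$ with $\G_2(\Gamma_e)\prec_y\G_1(\Gamma_{c'})$. Then \eqref{detect} gives $\Gamma_c\subseteq\Gamma_{c'}$, and Lemma \ref{klein}(1) gives $c=c'$. Hence $\G_1(\Gamma_c)\approx_y\G_2(\Gamma_e)$.

If also $\G_1(\Gamma_c)\prec_y\G_2(\Gamma_{e'})$ with $e'\in\T$, then $\Gamma_e\subseteq\Gamma_{e'}$, and so $e'=e$. We define $\varphi_y(c):=e$. The symmetric construction provides the inverse of $\varphi_y$.

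Now let $c\in\T$ and $d\in\T'$. By Lemma \ref{reduction}(1), $L_U$ fixes $\varphi_y(d)$ if and only if $\G_1(D_c)\prec_y\G_2(\Gamma_{\varphi_y(d)})$. This is equivalent to $\G_1(D_c)\prec_y\G_1(\Gamma_d)$. By \eqref{detect} and (S1), that holds exactly when $d\in\St'(c)$. This proves \eqref{fixedset}.

Finally let $c\in\T'$. By the uniqueness just proved, the two-sided curve in Lemma \ref{reduction}(3) is $\varphi_y(c)$. A curve of $\sigma(L_U)$ is disjoint from every curve fixed by $L_U$. So \eqref{fixedset} gives $\varphi_y(\St'(c))\subseteq\St'(\varphi_y(c))$. The same holds for $\varphi_y^{-1}$, so $\varphi_y$ is an automorphism.
\end{proof}

The stabiliser of a Klein curve lies inside that of its core, so the argument above cannot find these curves. Instead we recognise them from the sets in \eqref{fixedset}.

\begin{prop}\label{extension}
For almost every $y$, the map $\varphi_y$ extends to an automorphism of $\T$. The extension depends measurably on $y$, and for almost every $h\in\G$,
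\begin{equation}\label{equivariant}
\varphi_{r(h)}\circ\rho_1(h)=\rho_2(h)\circ\varphi_{s(h)}.
\end{equation}
\end{prop}

\begin{proof}
\underline{\textbf{Step 1}}: defining $\varphi_y$ on $\K$. Let $k\in\K$ have core $a$, and put $a'=\varphi_y(a)$. Let $U\ni y$ and $L_U$ be given by Lemma \ref{reduction} for $k$. By \eqref{fixedset} and Lemma \ref{klein}(3), $L_U$ fixes $a'$ but does not fix every curve of $\St'(a')=\varphi_y(\St'(a))$. So it has an element which is not a power of $T_{a'}$.

Lemma \ref{another} now gives $e\in\T\setminus\{a'\}$ disjoint from all of $\varphi_y(\St'(k))$. If $e$ were in $\T'$, then $\varphi_y^{-1}(e)$ would be a curve of $\T'\setminus\{a\}$ disjoint from all of $\St'(k)$. This contradicts Lemma \ref{klein}(3). Hence
\[
e\in\K\qquad\text{and}\qquad\varphi_y(\St'(k))\subseteq\St'(e).
\]
Symmetrically, $\varphi_y^{-1}(\St'(e))\subseteq\St'(k')$ for some $k'\in\K$. Then $\St'(k)\subseteq\St'(k')$, and Lemma \ref{klein}(3) forces $k'=k$. So $\varphi_y(\St'(k))=\St'(e)$. This equality determines $e$, and we set $\varphi_y(k):=e$.

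We obtain a permutation of $\T$ depending measurably on $y$. It preserves disjointness and crossing for all pairs with at least one member in $\T'$.

\medskip
\noindent\underline{\textbf{Step 2}}: equivariance. On $\T'$, equation \eqref{equivariant} follows from \eqref{conj} and the uniqueness in Proposition \ref{nonklein}. It then holds on $\K$, because $\St'(k)$ determines $k$. Now fix $k\in\K$ and restrict to a set on which $\varphi_y(k)$ is constant. There \eqref{equivariant} shows that $\rho_2(h)$ fixes $\varphi_y(k)$ whenever $\rho_1(h)$ fixes $k$. Therefore
\begin{equation}\label{kleinstab}
\G_1(\Gamma_k)\prec_y\G_2(\Gamma_{\varphi_y(k)}).
\end{equation}

\noindent\underline{\textbf{Step 3}}: pairs of Klein curves. Let $k,k'\in\K$ be distinct and disjoint, so that $k'$ lies in $N\setminus K$. By Lemma \ref{klein}(3) and (I3), there is a finite set $X\subseteq\St'(k)$ with $\bigcap_{x\in X}\Gamma_x\subseteq\Gamma_{k'}$. The curves $\varphi_y(x)$ are disjoint from $\varphi_y(k)$. Using Proposition \ref{nonklein} and \eqref{kleinstab}, we get
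\[
\G_2(D_{\varphi_y(k)})\subseteq\bigcap_{x\in X}\G_2(\Gamma_{\varphi_y(x)})\prec_y\bigcap_{x\in X}\G_1(\Gamma_x)\subseteq\G_1(\Gamma_{k'})\prec_y\G_2(\Gamma_{\varphi_y(k')}).
\]
By \eqref{detect} and (S1), $\varphi_y(k)$ and $\varphi_y(k')$ are disjoint. The same applies to $\varphi_y^{-1}$, so $\varphi_y$ is an automorphism of $\T$.
\end{proof}

\subsection{Proof of the main theorem.}

\begin{thm}\label{main}
Let $N$ be the non-orientable surface of genus $g$ with $n$ punctures, where $g+n\geq5$, and let $\Gamma=\Mod(N)$.
\begin{enumerate}
\item Every countable group measure equivalent to $\Gamma$ has a homomorphism to $\Gamma$ with finite kernel and finite index image.
\item If a free ergodic probability measure preserving action of a countable group is stably orbit equivalent to such an action of $\Gamma$, then the two actions are virtually conjugate.
\item Every locally compact second countable group containing $\Gamma$ as a lattice has a continuous homomorphism to $\Gamma$ with compact kernel.
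\end{enumerate}
\end{thm}

\begin{proof}
The group $\Gamma$ is ICC by Lemma \ref{faithful}. A locally compact second countable group containing $\Gamma$ as a lattice is unimodular and measure equivalent to $\Gamma$. So, by Theorem \ref{reconstruction}, all three statements follow once we know that $\Gamma$ is taut.

Let $\Omega$ be a coupling of $\Gamma$ with itself. By Proposition \ref{extension} and Theorem \ref{graphrigid}, we have a measurable map $y\mapsto\varphi_y$ from $Y$ to $\Gamma$ satisfying \eqref{equivariant}. Almost every point of $\Omega$ has the form $(g_1,g_2)y$ with $g_1,g_2\in\Gamma^0$ and $y\in Y$. Define
\[
\Phi((g_1,g_2)y):=g_1\varphi_y^{-1}g_2^{-1}.
\]
If $(g_1,g_2)y=z\in Y$, then \eqref{equivariant} reads $\varphi_z^{-1}=g_1\varphi_y^{-1}g_2^{-1}$. Hence $\Phi$ is well defined. It satisfies \eqref{taut} for $g_1,g_2\in\Gamma^0$ by construction, and for all $g_1,g_2\in\Gamma$ by Lemma \ref{finiteindex}.
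\end{proof}

\subsection{Small surfaces.}\label{small}

The bound $g+n\geq5$ cannot be lowered to $4$. The group $\Mod(N_{1,2})$ is finite, so the Birman exact sequence shows that $\Mod(N_{1,3})$ has a free subgroup of rank two and finite index. It is therefore measure equivalent to the fundamental groups of closed hyperbolic surfaces, which are not virtually free. For $g+n\leq3$ the mapping class group is finite, virtually cyclic, or isomorphic to $GL_2(\mathbb{Z})$. The infinite groups among these also fail to be superrigid.

This leaves $N_{2,2}$, $N_{3,1}$ and $N_{4,0}$, about which we make no claim. Each has a two-sided curve whose pieces all have Euler characteristic $-1$ and amenable mapping class groups, or whose complement is too small for Step 1 of Theorem \ref{graphrigid}. Our argument therefore does not reach them.

\end{document}
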